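\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}

\begin{document}

\title{Central amalgamated free products via tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Courtney and Shulman proved that $A*_CB$ is RFD when $C$ is central in the separable $\Cs$-algebras $A$ and $B$ and every quotient of $A$ and of $B$ is RFD. We give a short self-contained proof, which does not need separability. It starts from the elementary fact that minimal tensor products of RFD algebras are RFD, and passes from tensor products to free products by writing the flip on $H\otimes H$ as a limit of products of reflections. Neither Voiculescu's theorem nor the work of Exel and Loring is used, and their theorem on free products is reproved along the way.
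\end{abstract}

\maketitle

\section{Introduction}

A $\Cs$-algebra is {\it residually finite dimensional} (RFD) when each of its nonzero elements survives in some finite dimensional representation. It is easy to see that this property passes to subalgebras, unitizations and minimal tensor products. Free products have required more work.

If $C$ is a common $\Cs$-subalgebra of $A$ and $B$, the {\it amalgamated free product} $A*_CB$ is the universal $\Cs$-algebra generated by copies of $A$ and $B$ in which the two copies of $C$ are identified. Thus a $*$-homomorphism on $A*_CB$ amounts to a pair of $*$-homomorphisms, on $A$ and on $B$, which coincide on $C$. For unital algebras and $C=\CC1$ we obtain the unital free product $A*_\CC B$.

Exel and Loring \cite{EL} showed that free products of two RFD algebras are RFD, and Korchagin \cite{Kor} obtained the same conclusion for separable commutative algebras with an arbitrary amalgam. Following Courtney and Shulman \cite{CS}, call a $\Cs$-algebra {\it strongly RFD} when each of its quotients is RFD. The main result of \cite{CS} is the separable case of the following statement.

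\begin{theorem*}
If $C$ is a central $\Cs$-subalgebra of two strongly RFD $\Cs$-algebras $A$ and $B$, then $A*_CB$ is RFD.
\end{theorem*}

\noindent It contains Korchagin's theorem and applies to central amalgamated products of virtually abelian groups. Shulman \cite{Shu} showed that the word ``strongly'' cannot simply be deleted.

The proof in \cite{CS} combines Voiculescu's theorem with two approximation lemmas of Hadwin. The shortest earlier proof we know of is due to Chirvasitu \cite[Theorem 2.1]{Chi}, who works with unital algebras, drops separability, and assumes only that the fibers over $C$ are RFD. He reduces to the case $C=\CC1$ and then quotes \cite[Theorem 3.2]{EL}, which is where the difficulty lies. Exel and Loring first show that the states of an RFD algebra are limits of finite dimensional states. They turn this into strong approximation of cyclic representations, and then of all representations, by finite dimensional ones. Finally they adjust the approximations for $A$ and for $B$ so that these act on the same subspaces. Hadwin \cite{Had} gave another proof of their theorem, in which the approximations come from a version of Voiculescu's theorem.

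We keep the reduction to $C=\CC1$, which is Schur's lemma as used in \cite{CS} and has the form given to it in \cite{Chi}. The rest of the argument is replaced. Given a representation $\rho$ of $A*_\CC B$ on $H$, the pair
\[
a\mapsto\rho(a)\otimes1,\qquad b\mapsto 1\otimes\rho(b)
\]
factors through the RFD algebra $A\otimes B$, and conjugating its second member by the flip gives $\rho\otimes1$. The flip is a strong limit of products of reflections in hyperplanes. So it is enough to deal with one reflection, and for this there is an explicit formula (Lemma \ref{reflection}). We never have to approximate states or representations of $A$ and $B$ by finite dimensional ones, and so there are no approximations to match up.

The formula adapts an idea from quantum information theory. Harrow and Leung \cite{HL} implement the reflection determined by a vector, up to an error of order $n^{-1/2}$, using $n-1$ spare copies of that vector and a uniform superposition over $n$ tensor positions. They also treat several eigenvectors one after another. See \cite{JLS} for a variant. Conjugating one free factor by a unitary is a familiar device, present for instance in \cite{Had} and \cite{CS}. What we believe to be new is the use of reflections and the flip to transfer a property from tensor products to free products.

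\section{Proofs}

Tensor products of $\Cs$-algebras are minimal, that is, their norm is computed in a tensor product of faithful representations. The first lemma is textbook material \cite[Chapter 3]{BO}. We recall the usual argument, since nothing deeper will be used.

\begin{lemma}\label{tensor}
If $\pi_1,\pi_2$ are representations of $\Cs$-algebras $A_1,A_2$, then $\pi_1\otimes\pi_2$ extends to a representation of $A_1\otimes A_2$, which is faithful when $\pi_1$ and $\pi_2$ are. If $A_1$ and $A_2$ are RFD, so is $A_1\otimes A_2$.
\end{lemma}

\begin{proof}
The norm of $\sum\pi_1(a_i)\otimes\pi_2(b_i)$ is the supremum, over finite rank projections $q$, of the norms of $\sum\pi_1(a_i)\otimes q\pi_2(b_i)q$. Each of these operators is obtained by applying $\pi_1$ entrywise to a matrix over $A_1$. Hence the norm cannot decrease when $\pi_1$ is replaced by a faithful representation, and likewise for $\pi_2$. This proves the first statement. For the second, take $\pi_1,\pi_2$ to be faithful direct sums of finite dimensional representations. Then $\pi_1\otimes\pi_2$ is again such a sum.
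\end{proof}

\begin{definition}
Let $A,B$ be unital $\Cs$-algebras and $D=A*_\CC B$. We write $J$ for the intersection of the kernels of all finite dimensional representations of $D$. For a unital $*$-homomorphism $\pi:D\to E$ and a unitary $u\in E$, we write $\pi^u:D\to E$ for the $*$-homomorphism determined by
\[
\pi^u(a)=\pi(a),\qquad \pi^u(b)=u\pi(b)u^*\qquad(a\in A,\ b\in B).
\]
\end{definition}

Clearly $D/J$ is RFD, and a $*$-homomorphism on $D$ which factors through an RFD algebra vanishes on $J$. Also $(\pi^u)^v=\pi^{vu}$. By a {\it reflection} we mean a unitary $1-2p$, where $p$ is a projection of rank one.

\begin{lemma}\label{reflection}
Let $\pi:D\to B(K)$ be a unital representation and $r\in B(K)$ a reflection. If $\pi$ vanishes on $J$, then so does $\pi^r$.
\end{lemma}

\begin{proof}
Write $r=1-2p$, and let $\xi$ be a unit vector in the range of $p$. Let $K_n$ be the direct sum of $n$ copies of $K^{\otimes n}$. Define a representation $\sigma_n:D\to B(K_n)$ and an isometry $V_n:K\to K_n$ by
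\begin{align*}
\sigma_n(d)&=\operatorname{diag}(d_1,\dots,d_n), & d_i&=1\otimes\dots\otimes\pi(d)\otimes\dots\otimes1,\\
V_n\eta&=n^{-1/2}(\eta_1,\dots,\eta_n), & \eta_i&=\xi\otimes\dots\otimes\eta\otimes\dots\otimes\xi,
\end{align*}
where $\pi(d)$ and $\eta$ stand in the $i$-th place. Then $\sigma_n(d)V_n=V_n\pi(d)$.

Let $e_n\in B(K_n)$ be the projection given by the scalar $n\times n$ matrix with all entries $1/n$, and put $\tau_n=\sigma_n^{1-2e_n}$. Since $\pi(J)=0$, Lemma \ref{tensor} shows that $\pi$ induces a representation on $K_n$ of the RFD algebra $\MM_n\otimes(D/J)^{\otimes n}$. The formula for $\sigma_n$ lifts to this algebra on replacing $\pi(d)$ by $d+J$, and the scalar unitary matrix $1-2e_n$ lifts as well. So $\tau_n$ factors through this algebra, and $\tau_n(J)=0$.

The projection $e_n$ replaces every coordinate of a vector by the average of the coordinates. The coordinates of $V_n\xi$ are equal, so $e_nV_n\xi=V_n\xi$. If $\eta\perp\xi$, the $\eta_i$ are pairwise orthogonal, so $\|e_nV_n\eta\|=\|\frac1n\sum\eta_i\|=n^{-1/2}\|\eta\|$. Thus
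\[
\|(1-2e_n)V_n-V_nr\|=2\|e_nV_n-V_np\|\le 2n^{-1/2}.
\]
Together with $\sigma_n(d)V_n=V_n\pi(d)$, this gives
\begin{equation}\label{limit}
\|\tau_n(d)V_n-V_n\pi^r(d)\|\to0
\end{equation}
for $d\in A$ and for $d\in B$. The elements $d$ satisfying \eqref{limit} form a closed subalgebra, which must therefore be $D$. For $d\in J$ the left side of \eqref{limit} equals $\|\pi^r(d)\|$, whence $\pi^r(d)=0$.
\end{proof}

\begin{proposition}[Exel--Loring \cite{EL}]\label{free}
If $A$ and $B$ are unital and RFD, then $D=A*_\CC B$ is RFD.
\end{proposition}

\begin{proof}
Take a faithful unital representation $\rho$ of $D$ on $H$, and define a representation $\pi$ of $D$ on $H\otimes H$ by
\[
\pi(a)=\rho(a)\otimes1,\qquad\pi(b)=1\otimes\rho(b)\qquad(a\in A,\ b\in B).
\]
By Lemma \ref{tensor} it factors through the RFD algebra $A\otimes B$, so $\pi(J)=0$. The flip $F:\xi\otimes\eta\mapsto\eta\otimes\xi$ satisfies $\pi^F=\rho\otimes1$.

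Being a self-adjoint unitary, $F$ equals $1-2P$ for a projection $P$. Let $(P_\alpha)$ be a net of finite rank projections increasing to $P$. Each $u_\alpha=1-2P_\alpha$ is a product of finitely many reflections, one for each vector in an orthonormal basis of the range of $P_\alpha$. Applying Lemma \ref{reflection} repeatedly, we get $\pi^{u_\alpha}(J)=0$. Now $u_\alpha=u_\alpha^*\to F$ strongly, and multiplication is strongly continuous on bounded sets. Hence $\pi^{u_\alpha}(d)\to\pi^F(d)=\rho(d)\otimes1$ strongly for every word $d$ in $A$ and $B$, and so for every $d\in D$. It follows that $\rho(J)=0$, that is, $J=0$.
\end{proof}

In the theorem, $A$ and $B$ need not have units. When both do, the amalgamated product may be formed with or without identifying them.

\begin{theorem}\label{main}
If $C$ is a central $\Cs$-subalgebra of two strongly RFD $\Cs$-algebras $A$ and $B$, then $A*_CB$ is RFD.
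\end{theorem}

\begin{proof}
Given a nonzero $x\in A*_CB$, choose an irreducible representation $\rho$ on $H$ with $\rho(x)\ne0$. As $C$ is central in $A*_CB$, Schur's lemma gives $\rho(C)\subseteq\CC1_H$. The algebras
\[
A_1=\rho(A)+\CC1_H,\qquad B_1=\rho(B)+\CC1_H
\]
are RFD, since each is a quotient of $A$ or $B$, possibly with a unit adjoined. The maps $A\to A_1\to A_1*_\CC B_1$ and $B\to B_1\to A_1*_\CC B_1$ send each $c\in C$ to the same scalar, and they are unital if the units of $A$ and $B$ are identified. So they define a $*$-homomorphism
\[
\theta:A*_CB\to A_1*_\CC B_1 .
\]
The inclusions $A_1,B_1\subseteq B(H)$ define a representation of $A_1*_\CC B_1$ whose composition with $\theta$ is $\rho$. Hence $\theta(x)\neq0$. By Proposition \ref{free} there is a finite dimensional representation $\sigma$ of $A_1*_\CC B_1$ with $\sigma(\theta(x))\ne0$.
\end{proof}

\begin{remark}
Other choices of $A_1$ and $B_1$ give the known variants of the theorem. If $C=0$ and $A,B$ are merely RFD, take the unitizations of $A$ and $B$. This gives the non-unital case of \cite[Theorem 3.2]{EL}. If the inclusions of $C$ are unital and $\lambda$ is the character by which $\rho$ acts on $C$, take the quotients of $A$ and $B$ by the closed ideals generated by $\ker\lambda$. Only these fibers then have to be RFD, as in \cite[Theorem 2.1]{Chi}.
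\end{remark}

\begin{remark}
Let $\mathcal S$ be a class of unital $\Cs$-algebras which contains all $\MM_n$ and is closed under tensor products. Call a unital $\Cs$-algebra {\it residually $\mathcal S$} if its unital $*$-homomorphisms into members of $\mathcal S$ separate its points. By the first statement of Lemma \ref{tensor}, this property passes to tensor products. If $J$ is taken to be the common kernel of these homomorphisms on $D$, the proofs of Lemma \ref{reflection} and Proposition \ref{free} show that it passes to $A*_\CC B$. In particular, for arbitrary unital $A$ and $B$, the free product $A*_\CC B$ embeds into a direct product of algebras of the form $\MM_n\otimes(A\otimes B)^{\otimes k}$.
\end{remark}

The applications in \cite{CS} follow from Theorem \ref{main} as they do there. We record the first two.

\begin{corollary}[Korchagin \cite{Kor}]
If $A$ and $B$ are commutative, then $A*_CB$ is RFD for every common $\Cs$-subalgebra $C$.
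\end{corollary}

\begin{corollary}[Courtney--Shulman \cite{CS}]
If $\Lambda$ is a common central subgroup of two virtually abelian discrete groups $G_1$ and $G_2$, then $\Cs(G_1*_\Lambda G_2)$ is RFD.
\end{corollary}

\begin{proof}
Irreducible unitary representations of a virtually abelian group are finite dimensional \cite{Tho}, so each $\Cs(G_i)$ is strongly RFD. The universal properties identify $\Cs(G_1*_\Lambda G_2)$ with $\Cs(G_1)*_{\Cs(\Lambda)}\Cs(G_2)$.
\end{proof}

\end{document}
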